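# Minimal paths of length four: the sharp Turán threshold in every uniformity, and a linear gain for the Ramsey number

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *minimal 4-path* in a $k$-graph consists of edges $e_1,\dots,e_4$ such that $e_i\cap e_j\ne\emptyset$ if and only if $|i-j|\le1$. Let $\mathcal P_4^{(k)}$ be the family of these paths. A *starplus* consists of all $k$-sets through one vertex and one further $k$-set.

**Turán numbers.** Füredi, Jiang and Seiver [6] proved that $\mathrm{ex}_k(n;\mathcal P^{(k)}_4)=\binom{n-1}{k-1}+1$ for $k\ge3$ and sufficiently large $n$, and that only the starplus is extremal. Their threshold is not specified. Han, Polcyn and Ruciński [7] solved the case $k=3$ for all $n$: the formula holds for $n\ge8$, with uniqueness for $n\ge9$. The junta methods of [10, 11] treat linear paths and other expansions when $n/k$ exceeds a large constant.

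We extend the theorem of [7] to every uniformity, with the best possible threshold.

**Theorem 1.** For all $k\ge3$ and $n\ge3k-1$,
$$\mathrm{ex}_k(n;\mathcal P_4^{(k)})=\binom{n-1}{k-1}+1 .$$
For $n\ge3k$ the starplus is the only extremal $k$-graph. Both thresholds are sharp: there is another extremal $k$-graph for $n=3k-1$, and the Turán number is at least $\binom{n-1}{k-1}+2$ for $2k\le n\le3k-2$.

**Ramsey numbers.** Let $R(\mathcal H;r)$ be the least $n$ such that every $r$-colouring of $K_n^{(k)}$ has a monochromatic member of $\mathcal H$. It is shown in [7] that $R(\mathcal P_4^{(3)};r)=r+6$ for $r\le4$, and that in general $R(\mathcal P_4^{(3)};r)\ge r+\Omega(r^{1/3})$.

For the 3-uniform linear path $P_3=\{abc,cde,efg\}$, it has been conjectured that $R(P_3;r)=r+6$ for all $r$. This is known for $r\le10$; see [3, 13]. Bohman and Zhu [3] proved $R(P_3;r)<1.531r$ for large $r$. A preprint of Cao and Wang [4] gives the same bound for the linear path of length four, and hence for $\mathcal P^{(3)}_4$.

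The lower bounds above are all $(1+o(1))r$. We improve the leading constant.

**Theorem 2.** Let $\mathcal H$ be a family of connected $k$-graphs, none of which has a vertex lying in all of its edges. Then $R(\mathcal H;r)>(1+c_k)r$ for all $r$, where $c_k>0$ depends only on $k$, and $c_3=1/21$. In particular,
$$R(\mathcal P_4^{(3)};r)>\tfrac{22}{21}r\qquad\text{and}\qquad R(P_3;r)>\tfrac{22}{21}r,$$
so the conjecture $R(P_3;r)=r+6$ is false for every $r\ge126$.

We do not determine the Turán number for $k\ge4$ and $2k<n\le3k-2$, and we do not claim that $22/21$ is optimal.

Theorem 1 is proved by induction on $n$ in Sections 2–6. A large family that is far from every star has many disjoint pairs (Section 2), while a path-free family has few (Section 4). Families close to a star are handled by an isoperimetric argument (Section 3). Section 7 proves Theorem 2 and is independent of the rest.

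## 2. Preliminaries

Call a family of $k$-sets *free* if it has no minimal 4-path, and write $\mathrm{ex}(n)$ for the Turán number. The *disjointness graph* of a family joins two members when they are disjoint. The four-vertex path is self-complementary, so a family is free exactly when its disjointness graph has no induced four-vertex path. (A similar observation is used for linear hypergraphs in [1].)

By Seinsche's theorem [14], if such a graph has at least two vertices, then it or its complement is disconnected. So a free family with at least two members splits into nonempty parts $\mathcal F_1,\mathcal F_2$ satisfying one of the following:

- **(J)** every member of $\mathcal F_1$ meets every member of $\mathcal F_2$;
- **(U)** $\mathcal F_i\subseteq\binom{U_i}{k}$ for some partition $U_1\cup U_2$ of the vertex set.

**Constructions.** The disjointness graph of a starplus is a star forest, so a starplus is free.

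Now add to the full star at $v$ two $k$-sets that avoid $v$ and share exactly one vertex. If $2k\le n\le3k-2$, no $k$-set is disjoint from both, and the disjointness graph is again a star forest. If $n=3k-1$, exactly one $k$-set is disjoint from both, and it contains $v$. Deleting it leaves a free family of size $\binom{n-1}{k-1}+1$. This family is not a starplus, since its disjointness graph has two nontrivial components.

It remains to prove the upper bound and uniqueness. The case $k=3$ is [7, Theorem 1.1], so **let $k\ge4$** in Sections 2–6. Put
$$t=k-1,\quad p=n-k-1,\quad N=\binom nk,\quad S=\binom{n-1}t,\quad W=\binom{n-2}t,$$
$$\lambda=\binom pt,\qquad \kappa=1-\frac{t(t-1)}{p(p-1)} .$$
The condition $n\ge3k-1$ means $p\ge2t$, and it implies $\kappa\ge3/4$. Let $E=E(\mathcal F)$ be the number of *ordered* pairs of disjoint members of $\mathcal F$.

The next lemma follows the spectral approach of Huang and Zhao [9].

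**Lemma 3.** Let $n\ge2k$, $\mathcal F\subseteq\binom{[n]}k$ and $|\mathcal F|=S+c$. Put $y_u=\deg(u)-\binom{n-2}{k-2}$. Then $\sum_u y_u=W+kc$ and $E\ge c\lambda$. If $c\ge0$, then also
$$E\ge\kappa\lambda\Big(W+2c-\frac1W\sum_u y_u^2\Big).\tag{1}$$

*Proof.* The first identity follows from $\sum_u\deg(u)=k|\mathcal F|$.

The Kneser graph has eigenspaces $V_0,\dots,V_k$ with eigenvalues $(-1)^j\binom{n-k-j}{k-j}$ [12]. Here $V_0$ consists of the constants, and $V_0\oplus V_1$ is the row space of the incidence matrix $B$ of vertices and $k$-sets. The eigenvalues for $j=0,1$ are $\lambda(n-k)/k$ and $-\lambda$. All the others are at least $-(1-\kappa)\lambda$.

Let $Q$ be the squared norm of the projection of $1_{\mathcal F}$ onto $V_2\oplus\dots\oplus V_k$. Then
$$E/\lambda\ \ge\ |\mathcal F|^2/S-|\mathcal F|+\kappa Q\ \ge\ c+\kappa Q .$$
Since $BB^{\mathsf T}=WI+\binom{n-2}{k-2}J$, the projection onto $V_1$ has squared norm $\big(\sum y_u^2-(W+kc)^2/n\big)/W$. Subtracting this from $|\mathcal F|-|\mathcal F|^2/N$ gives
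$$Q=W+c-\frac1W\sum y_u^2+c^2\Big(\frac{k^2}{nW}-\frac1N\Big).$$
The last term is nonnegative, and the lemma follows. ∎

The Johnson graph $J(p,t)$ joins two $t$-subsets of a $p$-set when they share $t-1$ points. It is $t(p-t)$-regular, and its smallest positive Laplacian eigenvalue is $p$.

**Lemma 4.** Let $t\ge3$ and $p\ge2t$. Every set of $q$ vertices of $J(p,t)$ with $3\le q\le\lambda-3$ has at least $t(p+1)$ boundary edges.

*Proof.* We may assume $q\le\lambda/2$.

For $q\le t+1$, the boundary is at least $q(t(p-t)-q+1)$. This is concave in $q$ and grows faster in $p$ than $t(p+1)$. So it suffices to check $p=2t$ and $q\in\{3,t+1\}$. There the claim reads $t^2-t-6\ge0$ and $t^2-2t-2\ge0$.

For $q\ge t+2$, use $\lambda\ge\binom{2t}t\ge\frac23(t+2)^2$. The eigenvalue bound shows that the boundary is at least $pq(1-q/\lambda)\ge p(t+\frac12)\ge t(p+1)$. ∎

## 3. Families close to a star

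**Lemma 5.** Let $\mathcal F$ be free and let $v$ be a vertex. Suppose that exactly $b\ge2$ members of $\mathcal F$ avoid $v$, and that exactly $M$ of the $k$-sets through $v$ are missing from $\mathcal F$.

(a) If $n=3k-1$ and $M<\lambda$, then $b\le M+1$.

(b) Let $n\ge3k$, and assume $\mathrm{ex}(u)=\binom{u-1}t+1$ for $3k-1\le u<n$. If $M\le\lambda/2$, then $b\le M$.

*Proof.* Let $V=[n]\setminus\{v\}$ and $\mathcal B=\mathcal F\cap\binom Vk$. Let $\mathcal M$ be the set of $g\in\binom Vt$ with $g+v\notin\mathcal F$. For $e\in\mathcal B$ put
$$\Gamma(e)=\binom{V\setminus e}t,\qquad P(e)=\Gamma(e)\setminus\mathcal M .$$
Then $|\Gamma(e)|=\lambda$ and $|P(e)|\ge\lambda-M>0$. For distinct $e,f\in\mathcal B$ we have $|\Gamma(e)\setminus\Gamma(f)|\ge\binom{p-1}{t-1}=\lambda t/p$. We use four facts.

(i) *If $e\cap f\ne\emptyset$, then $P(e)$ and $P(f)$ are equal or disjoint.* Indeed, $g\in P(e)\cap P(f)$ and $h\in P(f)\setminus P(e)$ would give the path $f,\ e,\ h+v,\ g+v$.

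(ii) *If $e\cap f=\emptyset$, then one of $P(e),P(f)$ contains the other.* Indeed, $g\in P(e)\setminus P(f)$ and $h\in P(f)\setminus P(e)$ would give the path $e,\ h+v,\ g+v,\ f$.

(iii) *If $P(e)=P(f)$ with $e\ne f$, then $M\ge2\lambda t/p$.* Indeed, $\Gamma(e)\triangle\Gamma(f)\subseteq\mathcal M$.

(iv) *If the sets $P(e)$ are pairwise disjoint, then at most $M$ members $e$ satisfy $3\le|P(e)|\le\lambda-3$.* By Lemma 4, each such $e$ gives at least $t(p+1)$ edges between $P(e)$ and $\mathcal M$ in the Johnson graph on $\binom Vt$. Different $e$ give different edges, and this graph is $t(p+1)$-regular.

**Part (a).** Here $p=2t$, and $|\Gamma(e)\cap\Gamma(f)|=\binom{t-1+|e\cap f|}{t}$. By (ii), $\mathcal B$ is intersecting. By (i) and (iii), the sets $P(e)$ are pairwise disjoint. Hence $\Gamma(e)\cap\Gamma(f)\subseteq\mathcal M$ for $e\ne f$.

Suppose first that $|\Gamma(e)\cap\mathcal M|\le2$ for some $e$. Then every other $f\in\mathcal B$ meets $e$ in one point, and $f\setminus e$ takes at most two values. Thus $b\le2k+1$.

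- If $b\ge4$, two members share $t$ points, so $M\ge\binom{2t-1}t\ge2k+1\ge b$.
- If $b=3$, then $M\ge2$. Otherwise the three members would pairwise meet in one point and lie in a common $(2k-1)$-set, whereas their union has at least $3k-3$ points.
- If $b=2$, then $M\ge1$.

Otherwise $|P(e)|\le\lambda-3$ for all $e$. At most one $e$ has $|P(e)|\le2$, because two would give $M\ge\frac32\lambda-4\ge\lambda$. Now (iv) gives $b-1\le M$.

**Part (b).** Suppose first that the sets $P(e)$ are pairwise disjoint. Then $\mathcal B$ is intersecting by (ii), so $|\Gamma(e)\cap\Gamma(f)|\ge\binom{p-t}t\ge4$. Thus $\lambda/2\le|P(e)|\le\lambda-4$ for all $e$, and (iv) gives $b\le M$.

Otherwise $P(e)\subseteq P(f)$ for some $e\ne f$. We claim that $p\ge4t$. If $e$ meets $f$, this follows from (i) and (iii). If not, then $\binom{p-k}t\ge\lambda/2$, so $(1-k/p)^3\ge\frac12$ and $p\ge4k$.

By (i) and (ii), the distinct inclusion-minimal sets among the $P(e)$ are pairwise disjoint. Their number $s$ satisfies
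$$s\le\frac{S-M}{\lambda-M}\le\frac{2S}\lambda-1\le2\Big(1+\frac{t+1}{3t+1}\Big)^t-1\le2(1.4)^t-1 .$$
As $s$ is an integer, $s\le2^{t-1}$.

Choose a minimal set $P$ for which $\mathcal D=\{f\in\mathcal B:P(f)\supseteq P\}$ is largest. Then $|\mathcal D|\ge2$, so $|\bigcup\mathcal D|=k+j$ for some $j\ge1$, and
$$b\le2^{t-1}\,\mathrm{ex}(k+j).\tag{2}$$
The members of $P$ avoid $\bigcup\mathcal D$, so $\binom{p-j}t\ge\lambda-M\ge\lambda/2$. Therefore
$$M\ge\binom pt-\binom{p-j}t\ge j\binom{p-j}{t-1}.\tag{3}$$

Put $\gamma=5/3$ if $j=1$, and $\gamma=5/4$ otherwise. We claim that
$$\mathrm{ex}(k+j)\le\gamma j\binom{t+j-1}{t-1}.\tag{4}$$
For $j\le2t$, use $\binom{k+j}k=(1+\frac jk)(1+\frac jt)\binom{t+j-1}{t-1}$. The convex function $(1+\frac jk)(1+\frac jt)/j$ is at most $5/3$ at $j=1$, and at most $5/4$ at $j=2$ and $j=2t$. For $j>2t$, the hypothesis gives $\mathrm{ex}(k+j)\le2\binom{t+j}t$, and $2(1/j+1/t)<5/4$.

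Let $q=(p-j)/(t+j-1)$. Since $p\ge4t$, we have $q\ge3$ for $j=1$ and $q\ge5/2$ for $j=2$. For $j\ge3$,
$$\frac12\le\frac{\binom{p-j}t}{\binom pt}=\prod_{i=0}^{t-1}\prod_{l=0}^{j-1}\Big(1-\frac1{p-i-l}\Big)\le\exp\Big(-\frac{jt}{p-(j+t-2)/2}\Big).$$
Using $jt\ge3j+3t-9$, we get
$$p\ge1.44jt+\tfrac12(j+t-2)\ge\tfrac{13}4j+\tfrac94(t-1),$$
that is, $q\ge9/4$.

In every case $(q/2)^{t-1}\ge\gamma$. Since $\binom{p-j}{t-1}\ge q^{t-1}\binom{t+j-1}{t-1}$, inequalities (2)–(4) give $b\le M$. ∎

## 4. Counting disjoint pairs

We adapt the permutation proof of Bollobás's set-pairs inequality. Order the vertices uniformly at random, and write $e<f$ if all of $e$ precedes all of $f$. Note that
$$e<f\ \text{ and }\ e'<f'\quad\Longrightarrow\quad e<f'\ \text{ or }\ e'<f.\tag{5}$$

Let $w(n_1,n_2)$ count the words with $n_1$ ones and $n_2$ twos that contain $1^k2^k$ or $2^k1^k$ as a subsequence. Define $Z(n)=0$ for $n<2k$, and otherwise
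$$Z(n)=\max_{\substack{n_1+n_2=n\\ n_1,n_2\ge k}}\left[Z(n_1)+Z(n_2)+\frac{2\binom{n_1}k\binom{n_2}k\binom n{n_1}}{w(n_1,n_2)}\right].$$

**Lemma 6.** Every free family on $n$ vertices has $E\le Z(n)$.

*Proof.* Let $\pi(\mathcal F)$ be the probability that $e<f$ for some $e,f\in\mathcal F$. We prove $E(\mathcal F)\le Z(n)\pi(\mathcal F)$ by induction on $|\mathcal F|$. This is trivial for $|\mathcal F|\le1$.

In case (J), $E$ is additive, and so is $\pi$ by (5).

In case (U), put $n_i=|U_i|$ and $a_i=|\mathcal F_i|$. Then $E(\mathcal F)=E(\mathcal F_1)+E(\mathcal F_2)+2a_1a_2$ and $\pi(\mathcal F_i)\le\pi(\mathcal F)$. The word recording which positions belong to $U_1$ and $U_2$, and the orders within $U_1$ and $U_2$, are mutually independent. Conditioning on the word gives
$$\pi(\mathcal F)\ge\frac{w(n_1,n_2)}{\binom n{n_1}}\cdot\frac{a_1a_2}{\binom{n_1}k\binom{n_2}k}.$$
This completes the induction. ∎

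A word contains $1^k2^k$ exactly when its first $n_2$ letters include at least $k$ ones. There are $\sum_{i\ge k}\binom{n_1}i\binom{n_2}i$ such words, and equally many contain $2^k1^k$. If $n_1,n_2<2k$, no word contains both. Keeping only the term $i=k$ gives
$$Z(n)\le\binom n{\lfloor n/2\rfloor}\qquad(n\le3k-1).\tag{6}$$

For $k=4$ we need two more values. If $c_i$ is the number of twos before the $i$th one, a word contains both patterns exactly when $c_{n_1-3}\ge4$ and $c_4\le n_2-4$. The counts are as follows.

| $(n_1,n_2)$ | (4,8) | (5,7) | (6,6) | (4,10) | (5,9) | (6,8) | (7,7) |
|---|---|---|---|---|---|---|---|
| contain $1^42^4$ | 70 | 196 | 262 | 210 | 756 | 1414 | 1716 |
| contain both | 1 | 0 | 0 | 15 | 110 | 225 | 0 |

The maxima in the recursion occur at $(6,6)$ and $(6,8)$, giving
$$Z(12)\le794,\qquad Z(14)\le2493\qquad(k=4).\tag{7}$$

## 5. The case $n=3k-1$

Suppose that $\mathcal F$ is free and $|\mathcal F|=S+2$. In the notation of Lemma 5, every vertex has $b=M+2$. Hence
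$$\text{every vertex has degree at most }S-\lambda.\tag{8}$$

Since $n<3k$, the disjointness graph has no triangle. By Seinsche's theorem, each nontrivial component is therefore complete bipartite. For such a component, denote the sides by $\mathcal A_i\subseteq\binom{U_i}k$, where $U_1\cup U_2$ is a partition of $[n]$. Put $a_i=|\mathcal A_i|$ and $n_i=|U_i|$. Let $\theta$ be the probability that a member of $\mathcal A_1$ precedes a member of $\mathcal A_2$, and put
$$\sigma=N\theta-a_1-a_2 .$$

Consider these events and their reverses, for all nontrivial components. Consider also the two events that the first, respectively the last, $k$ points form a member of $\mathcal F$ meeting all the others. All of these events are mutually exclusive, by (5) and the definitions. Adding their probabilities gives
$$\sum\sigma\le N/2-|\mathcal F|,\tag{9}$$
where the sum is over the nontrivial components.

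### 5.1. The case $k=4$

Here $n=11$, $N=330$, $S=120$ and $\lambda=20$, so $\sum\sigma\le43$. We claim that
$$\sigma\ge\tfrac{19}7\min(a_1,a_2)-\tfrac19(a_1+a_2).\tag{10}$$
Let $\beta_j$ be the proportion of $j$-subsets of $U_2$ that contain a member of $\mathcal A_2$.

Suppose first that one side is a single edge, say $\mathcal A_1=\{U_1\}$. Exactly $j$ points follow $U_1$ with probability $\binom{10-j}3/330$. So
$$N\theta=20\beta_4+10\beta_5+4\beta_6+1 .$$
Let $c=|\bigcap\mathcal A_2|$. Then $\beta_4=a_2/35$ and $\beta_6=1-c/7$. A 5-set contains at most $5-c$ members of $\mathcal A_2$, so $\beta_5\ge a_2/(7(5-c))$. For $c=0,1,2,3,4$, respectively, $\sigma$ is therefore at least
$$4-\frac{a_2}7,\quad\frac{24}7-\frac{a_2}{14},\quad\frac{20}7+\frac{a_2}{21},\quad\frac{16+2a_2}7,\quad\frac{12}7+a_2 .$$
Each bound implies (10), since $1\le a_2\le35$, and $a_2\ge2$ when $c=3$.

Now suppose $a_1,a_2\ge2$. We may take $(n_1,n_2)=(5,6)$. Then $\beta_4=a_2/15$ and $\beta_5\ge1/2$. Among the 462 words, the fourth one precedes the $j$th last two in $81,31,7$ words for $j=4,5,6$. For the fifth one, the counts are $21,6,1$. Thus
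$$462\,\theta=\frac{a_1}5(50\beta_4+24\beta_5+7)+\Big(1-\frac{a_1}5\Big)(15\beta_4+5\beta_5+1).$$
With $a=\min(a_1,a_2)$, this yields
$$\sigma\ge\frac52+\frac{17}{14}a_1-\frac27a_2+\frac{a_1a_2}3\ge\frac52+\frac{13}{14}a+\frac{a^2}3\ge\frac{19}7a .$$
This proves (10).

Summing (10) gives $\frac{19}7\sum\min(a_1,a_2)\le43+\frac{122}9<57$. So deleting at most 20 members of $\mathcal F$ leaves an intersecting family, of size at least 102. By the Hilton–Milner theorem [8], an intersecting family with no common vertex has at most $S-\lambda+1=101$ members. Hence some vertex has degree at least 102, contradicting (8).

### 5.2. The case $k\ge5$

Use the numbers $y_u$ of Lemma 3, with $c=2$. Put
$$\nu=\sum_u\max(0,-y_u),\qquad z=\max_u\max(0,-y_u).$$
The family $\mathcal F-u$ has $W+2-y_u$ members. On $n-1$ vertices, the parameters $S$ and $\lambda$ become $W$ and $\lambda/2$. So Lemma 3 and the identity $\sum_uE(\mathcal F-u)=tE$ give
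$$-y_u\le2E(\mathcal F-u)/\lambda-2,\qquad\nu\le2tE/\lambda.\tag{11}$$

Let $v$ have maximum degree, let $b$ members of $\mathcal F$ avoid $v$, and put $Y=W+2$. Then $y_v=Y-b$, and $b\ge\lambda+2$ by (8). Every $u\ne v$ has $y_u\le h:=\min(b,Y-b)$. Also $h\ge2$, since $y_v\ge(W+2k)/n$. The positive $y_u$ with $u\ne v$ sum to $b+2k-2+\nu$. Hence (1) gives
$$Y^2-4-\frac{WE}{\kappa\lambda}\le\sum_u y_u^2\le(Y-b)^2+h(b+2k-2+\nu)+\nu z .$$
It follows that
$$\Phi(b):=Y^2-(Y-b)^2-h(b+2k+\nu)\le\frac{WE}{\kappa\lambda}+\nu z .$$
For fixed $\nu$, the function $\Phi$ is concave on $[0,Y/2]$ and increasing on $[Y/2,Y]$. Evaluating it at $\lambda+2$ and $Y/2$, we obtain
$$\min\Big\{(\lambda+2)(2W-2\lambda-2k-\nu),\ \tfrac Y2(Y-2k-\nu)\Big\}\le\frac{WE}{\kappa\lambda}+\nu z.\tag{12}$$

**Suppose $k\ge6$.** Put $C=\binom{n}{\lfloor n/2\rfloor}$. Then
$$C\le0.4\lambda^2,\qquad 2tC/\lambda\le W/3,\qquad\lambda+k\le W/10 .$$
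These hold for $k=6$, where $(C,\lambda,W)=(24310,252,3003)$. They persist as $k$ increases by one: $C$ grows by a factor at most 8, $\lambda=\binom{2t}t$ by a factor in $[3,4]$, and $W=\binom{3t}t$ by a factor at least 4.

By (6) and (11), we have $E\le C$, $\nu\le W/3$ and $z\le2C/\lambda$. So the right side of (12) is at most $2WC/\lambda\le0.8\lambda W$. The left side is at least $\lambda W$, a contradiction.

**Suppose $k=5$.** Here $n=14$, $N=2002$, $|\mathcal F|=717$, $W=495$, $\lambda=70$ and $\kappa\lambda=55$. We first sharpen the bound on $E$, using
$$\sigma\ge a_1a_2\left(\frac N{\binom n{n_1}}-\frac1{\binom{n_1}k}-\frac1{\binom{n_2}k}\right).\tag{13}$$

To prove (13), let $X$ be the indicator of the event defining $\theta$. Let $L$ indicate that the first $k$ points form a member of $\mathcal A_1$, and $L'$ that the last $k$ points form a member of $\mathcal A_2$. Then $\sigma=N\,\mathbb E(X-L-L')$.

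Let $G$ be the event that the first $k$ points of $U_1$ form a member of $\mathcal A_1$ and the last $k$ points of $U_2$ form a member of $\mathcal A_2$. It has probability $a_1a_2/\big(\binom{n_1}k\binom{n_2}k\big)$. Outside $G$ we have $X-L-L'\ge0$. Given $G$, the mean of $X$ is at least $\binom{n_1}k\binom{n_2}k/\binom n{n_1}$, while the means of $L$ and $L'$ are $\binom{n_1}k/N$ and $\binom{n_2}k/N$. This proves (13).

For $(n_1,n_2)=(5,9),(6,8),(7,7)$, the bracket in (13) equals $-\frac1{126},\frac{27}{56},\frac{41}{84}$. Components of the first type have $a_1=1$, so their products $a_1a_2$ sum to at most 717. By (9), the other products sum to at most $\frac{56}{27}(284+\frac{717}{126})<601$. Hence $E\le2634$.

Now (11) gives $\nu\le302$. Since $E(\mathcal F-u)\le\binom{13}6$ by (6), and $z$ is an integer, it also gives $z\le47$. The right side of (12) is at most $9\cdot2634+302\cdot47=37900$. The left side is at least $\min\{72\cdot538,\ 248.5\cdot185\}=38736$, a contradiction.

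Thus $\mathrm{ex}(3k-1)=S+1$ for all $k\ge4$.

## 6. The induction step

Let $n\ge3k$, and assume that $\mathrm{ex}(u)=\binom{u-1}t+1$ for $3k-1\le u<n$. Let $\mathcal F$ be free with $|\mathcal F|=S+1$. It suffices to show that $\mathcal F$ is a starplus. Indeed, a free family of size $S+2$ would then have a vertex with $M=0$ and $b=2$, contrary to Lemma 5(b).

Suppose that $\mathcal F$ is not a starplus. Every vertex has $b=M+1\ge2$, so Lemma 5(b) gives $M>\lambda/2$ at every vertex. Equivalently, $y_u<W-\lambda/2$ for all $u$. Also $y_u\ge0$, since $W+1-y_u=|\mathcal F-u|\le W+1$.

The $y_u$ sum to $W+k$, and $\lambda+k\le W$. By convexity,
$$\sum_u y_u^2\le(W-\lambda/2)^2+(\lambda/2+k)^2 .$$
With $\xi=\lambda/W$, inequality (1) now gives
$$\frac E{\lambda W}\ge T(n):=\kappa\Big(\xi-\frac{\xi^2}2-\frac{k-2}W\Big).\tag{14}$$
The function $T$ is increasing in $n$, because $\kappa$, $\xi$ and $W$ are increasing and $\xi\le1$. We contradict (14) with two upper bounds.

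**First bound.** Average Lemma 6 over all $u$-subsets of $[n]$, where $2k\le u\le n$. Since $\binom nk\binom{n-k}k=\lambda W\,n(n-1)/k^2$, we get
$$\frac E{\lambda W}\le\frac{Z(u)}{\binom uk\binom{u-k}k}\cdot\frac{n(n-1)}{k^2}.\tag{A}$$
This bound increases with $n$.

**Second bound.** We first check that $\mathrm{ex}(u)\le u^t/t!$ for $k\le u<n$. For $u\ge3k-1$ this follows from the induction hypothesis.

For smaller $u$, note that $\binom uk t!/u^t=\frac uk\prod_{i=1}^t(1-i/u)$ increases with $u$. It is less than 1 at $(k,u)=(4,8),(5,12),(6,16),(7,19)$. For $k\ge8$ and $u\le3k$, it is at most $3(5/6)^t<1$ by the AM–GM inequality. In the remaining cases $(4,9),(4,10),(5,13)$, use $\mathrm{ex}(u)\le\mathrm{ex}(3k-1)$, which is 121 for $k=4$ and 716 for $k=5$.

Next we claim that every free family $\mathcal G$ on $u\le n$ vertices satisfies
$$E(\mathcal G)\le\frac{u^t}{t!\,(2^t-1)}\,|\mathcal G| .$$
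Use induction on $|\mathcal G|$. Case (J) is immediate. In case (U), let the parts have $a_i\le n_i^t/t!$ members on $n_i$ vertices. It suffices to show that
$$\frac{u^t-n_1^t}{t!\,a_2}+\frac{u^t-n_2^t}{t!\,a_1}\ge2(2^t-1).$$
This holds because the left side is at least $\sum_{i=0}^{t-1}\binom ti\big((n_1/n_2)^i+(n_2/n_1)^i\big)$. Consequently
$$\frac E{\lambda W}\le\frac{n^t}{t!\,\lambda}\cdot\frac{S+1}{W}\cdot\frac1{2^t-1}.\tag{B}$$
This bound decreases with $n$.

**Comparison for $k\ge8$.** Throughout, $(k-2)/\lambda<0.01$.

For $3k\le n<6k$, apply (A) with $u=3k-1$ and use (6). Let $\xi_0<1/4$ be the value of $\xi$ at $n=3k$. The resulting bound is less than $12\rho_k\xi_0$, where
$$\rho_k=\binom{3k-1}{\lfloor(3k-1)/2\rfloor}\Big/\binom{2k-1}k^2 .$$
We have $\rho_8<0.033$ and $\rho_{k+1}\le\frac89\rho_k$. So the bound is less than $0.4\xi_0$, whereas $T(n)\ge T(3k)>0.6\xi_0$.

For $n\ge6k$, it suffices to compare (B) with $T$ at $n=6k$. There
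$$\frac{n^t}{t!\,\lambda}\cdot\frac S\lambda=\prod_{i=0}^{t-1}\frac{6k(6k-1-i)}{(5k-1-i)^2}\le\Big(\frac{15}8\Big)^t .$$
So (B) is at most $1.01\,\xi\,(15/8)^t/(2^t-1)<0.65\xi$. Also $\kappa\ge24/25$ and $\xi\le0.85^7<1/3$, so $T(6k)>0.79\xi$.

**Comparison for $4\le k\le7$.** In the table, (A) is evaluated at the right end of each range, using (6) or (7). Both (B) and $T$ are evaluated at the left end. By monotonicity, each row covers its whole range.

| $k$ | range of $n$ | bound used | $E/(\lambda W)\le$ | $T(n)\ge$ |
|---|---|---|---|---|
| 4 | 12 | (A), $u=12$ | 0.190 | 0.199 |
| 4 | 13 | (A), $u=12$ | 0.224 | 0.240 |
| 4 | 14–19 | (A), $u=14$ | 0.254 | 0.274 |
| 4 | 20–23 | (A), $u=14$ | 0.376 | 0.388 |
| 4 | $\ge24$ | (B) | 0.391 | 0.422 |
| 5 | 15 | (A), $u=14$ | 0.115 | 0.130 |
| 5 | 16–17 | (A), $u=14$ | 0.149 | 0.160 |
| 5 | 18–20 | (A), $u=14$ | 0.207 | 0.212 |
| 5 | 21–22 | (A), $u=14$ | 0.252 | 0.272 |
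| 5 | 23–24 | (A), $u=14$ | 0.301 | 0.304 |
| 5 | 25 | (A), $u=14$ | 0.327 | 0.329 |
| 5 | $\ge26$ | (B) | 0.312 | 0.329 |
| 6 | 18–26 | (A), $u=17$ | 0.077 | 0.081 |
| 6 | 27–35 | (A), $u=17$ | 0.141 | 0.236 |
| 6 | $\ge36$ | (B) | 0.160 | 0.236 |
| 7 | 21–41 | (A), $u=20$ | 0.047 | 0.049 |
| 7 | $\ge42$ | (B) | 0.106 | 0.281 |

Every case contradicts (14). This proves Theorem 1. ∎

## 7. Proof of Theorem 2

A vertex-disjoint union of stars contains no member of $\mathcal H$. We cover a complete $k$-graph by few such unions. Bohman and Zhu [3] encoded star colourings by digraphs to obtain their upper bound. We use digraphs to construct colourings.

**Lemma 7.** Let $V=V_0\cup\{x\}$, where $|V_0|=s$ and $x\notin V_0$. For each $v\in V_0$, let $B(v)\subseteq V\setminus\{v\}$ have a distinguished element $c(v)$. Suppose that for every nonempty $T\subseteq V$ with $|T|\le k$, there is $v\in V_0$ such that
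$$v\in T\subseteq V\setminus B(v)\qquad\text{or}\qquad c(v)\in T\subseteq B(v).\tag{15}$$
Then $R(\mathcal H;r)\ge r+\lfloor r/s\rfloor+1>(1+1/s)r$.

*Proof.* Let $m=\lfloor r/s\rfloor$. Take the vertex set $V\times[m]$ and the colour set $V_0\times[m]$. Colour $(v,i)$ is allowed on two vertex-disjoint full stars:

- the star on $(V\setminus B(v))\times[m]$ with centre $(v,i)$;
- the star on $B(v)\times[m]$ with centre $(c(v),i)$.

Applying (15) to the projection of a $k$-set shows that the $k$-set lies in one of these stars. This colours the complete $k$-graph on $(s+1)m$ vertices with $sm$ colours. Now add $r-sm$ further vertices one at a time, using a new colour for all the new edges each time. The resulting $r$-colouring on $r+m$ vertices has no monochromatic member of $\mathcal H$. ∎

**General $k$.** Anbalagan, Huang, Lovett, Norin, Vetta and Wu [2], extending an example of Charbit [5], proved the following. For all $g$ and $\ell$, there is a finite digraph with no directed cycle shorter than $g$ in which every set of at most $\ell$ vertices has a common in-neighbour.

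Take such a digraph on $V_0$ with $g=k+1$ and $\ell=k-1$. Put $B(v)=\{x\}\cup N^+(v)$ and $c(v)=x$. A set $T$ containing $x$ satisfies the second alternative of (15). A set $T$ avoiding $x$ induces an acyclic digraph, and any sink $v$ of it satisfies the first alternative. So $c_k=1/|V_0|$ works.

**The case $k=3$.** Let $V_0=\{y_i,z_i,w_i:i\in\mathbb Z_7\}$, so that $s=21$. With $c(v)$ underlined, define
$$\begin{aligned}
B(y_i)&=\{\underline{x},\ y_{i+1},\ y_{i+2},\ y_{i+4},\ z_i,\ w_{i-1},\ w_{i-2}\},\\
B(z_i)&=\{\underline{y_{i+4}},\ y_{i+1},\ y_{i+2},\ w_{i-1},\ w_{i-4}\},\\
B(w_i)&=\{\underline{y_{i+3}},\ y_{i+5},\ y_{i+6}\}.
\end{aligned}$$
This system is invariant under translation of the indices. Let $D$ be the digraph on $V_0$ with an arc $v\to u$ whenever $u\in B(v)$. It has no loops and no 2-cycles. We verify (15).

*Sets $T$ avoiding $x$.* If $D[T]$ has a sink, the first alternative holds. Otherwise $T$ is a directed triangle, and there are three cases.

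1. Suppose $T$ consists of $y$'s. The $y$'s span a regular tournament, which has $\binom73-7\binom32=14$ directed triangles. These are $\{y_{i+1},y_{i+2},y_{i+4}\}$ and $\{y_{i+3},y_{i+5},y_{i+6}\}$. They satisfy the second alternative with $v=z_i$ and $v=w_i$, respectively.
2. Suppose $T$ contains some $w_i$, say $w_0$. Its out-neighbours are $y_3,y_5,y_6$, and its in-neighbours are $y_1,y_2,z_1,z_4$. The only arcs from the first set to the second are $y_6\to y_1$ and $y_5\to y_2$. The triangle $\{w_0,y_6,y_1\}$ lies in $B(z_4)$, whose centre is $y_1$. The triangle $\{w_0,y_5,y_2\}$ lies in $B(z_1)$, whose centre is $y_5$.
3. Suppose $T$ contains $z_0$, say, and no $w_i$. The only in-neighbour of $z_0$ is $y_0$, and none of $y_1,y_2,y_4$ sends an arc to $y_0$. So this case does not occur.

*Sets $T$ containing $x$.* Again there are three cases.

1. Suppose $T\setminus\{x\}$ contains only $y$'s. Then $T\subseteq B(y_i)$ for some $i$, because the translates of $\{1,2,4\}$ cover all pairs in $\mathbb Z_7$.
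2. Suppose $T\setminus\{x\}$ is nonempty and contains no $y_j$. A sink $v$ of $D[T\setminus\{x\}]$ satisfies the first alternative, since $x\notin B(v)$.
3. Otherwise we may assume $T=\{x,y_j,v\}$ with $v\in\{z_0,w_0\}$. If $y_j\notin B(v)$, the first alternative holds. If $v=z_0$ and $j\in\{1,2,4\}$, then $T\subseteq B(y_0)$. If $v=w_0$, then $T\subseteq B(y_1)$ for $j\in\{3,5\}$, and $T\subseteq B(y_2)$ for $j=6$.

So Lemma 7 applies with $s=21$, which proves Theorem 2. ∎
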